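# Bounded gaps between prime polynomials with a given primitive root: a short proof from Weil's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Troupe proved that there are bounded gaps between the primes of $\mathbb F_q[t]$ that have a given polynomial as a primitive root. We give a short, complete proof, including the sieve. Its only external input is Weil's bound for a Dirichlet character summed over linear polynomials. The main device is a version of the Maynard–Tao weights built from local functions with disjoint supports. These functions are exactly orthogonal, so there is no quadratic form to diagonalize.

## 1. Introduction

Let $A=\mathbb F_q[t]$, $|f|=q^{\deg f}$ and $\Phi(f)=\#(A/f)^\times$. The letters $p,P$ denote primes of $A$, that is, monic irreducible polynomials. A tuple of distinct polynomials is *admissible* if it omits a residue class modulo every prime.

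Throughout, $g\in A$ is monic, nonconstant, and not a $v$th power for any prime number $v\mid q-1$. Let $\mathbb P_g$ be the set of primes $P$ for which $g$ generates $(A/P)^\times$. Nonconstancy is automatic for $q>2$. For $q=2$ it is necessary, since $\mathbb P_1$ is finite, and it is implicit in [Tr].

**Theorem 1.** *Let $k\ge3$, and let $h_1,\dots,h_k$ be an admissible tuple of multiples of $g$. For every sufficiently large prime number $\ell$, there is a monic $f$ of degree $\ell$ such that at least $\frac1{30}\log k$ of the polynomials $f+h_1,\dots,f+h_k$ belong to $\mathbb P_g$.*

Such tuples exist for every $k$: take $h_j=t^jg\prod_{|p|\le k}p$. Choosing $k\ge e^{30m}$ gives Troupe's theorem [Tr, Theorem 1.3]: *for every $m\ge2$ there is an admissible tuple with infinitely many translates containing at least $m$ elements of $\mathbb P_g$.* Section 5 shows that our argument also recovers the numerical values of $k$ given by Troupe's proof.

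### Previous work

Bilharz [Bi] proved that $\mathbb P_g$ is infinite, assuming the Riemann hypothesis for curves, which Weil later established. Maynard [Ma] and Tao proved that bounded intervals can contain arbitrarily many rational primes infinitely often. Castillo, Hall, Lemke Oliver, Pollack and Thompson [CHLPT] transferred this to $A$. Pollack [Po] treated rational primes with a given primitive root under GRH.

The only earlier proof of Troupe's theorem that I know is the original one. It uses:

- the sieve asymptotics of [CHLPT], whose proof refers in turn to [Ma];
- the power reciprocity law;
- the effective Chebotarev theorem for composita of Kummer and Carlitz cyclotomic extensions, with a linear disjointness argument;
- two genus formulas and Castelnuovo's inequality;
- a further diagonalization of the sieve's quadratic form, to discard the primes outside $\mathbb P_g$.

There are streamlined treatments of the sieve over $\mathbb Z$ in [Pm, Va]. They still evaluate multidimensional divisor sums asymptotically, and they do not address the primitive root condition.

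### What is new

The proof below needs none of the five ingredients above. It has two parts.

1. **One character sum (Section 2).** The congruence condition and the primitive root condition are detected together by Dirichlet characters of $\mathbb F_{q^\ell}[t]$ evaluated at linear polynomials. This shows that $\mathbb P_g$ is well distributed in progressions, so we can sieve for it directly.
2. **An exactly orthogonal sieve (Section 3).** At each prime we give the $k$ shifts disjoint blocks of residues. The first sieve sum is then already diagonal, and the second is bounded below by completing a square. The only mean value estimate needed is a union bound. I have not found this construction in the literature.

Several ideas are borrowed. From Troupe I take prime degrees, shifts divisible by $g$, and the use of a residue class to handle the primes $v\mid q-1$. Detecting generators by characters is classical; see [Da], and [PS, HW] for Artin's conjecture in function fields. The weighted pigeonhole argument, the forms $I,J_i$, and the shape and probabilistic analysis of the test function in Section 4 are due to Maynard and Tao. Nearly orthogonal local functions have long been used in sieve theory; see for example [RS].

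### The one cited input

**Weil's bound** ([We]; see [Wa, §2] or [Ro, Chapters 4 and 9]). *Let $K$ be a finite field, let $M\in K[t]$ be nonconstant, and let $\eta$ be a nontrivial character of $(K[t]/M)^\times$, extended by zero. Then*
$$\Big|\sum_{\alpha\in K}\eta(\alpha-t)\Big|\le(\deg M-1)\sqrt{\#K}.$$

Up to sign, this sum is the linear coefficient of the $L$-polynomial of $\eta$. The bound follows from the Riemann hypothesis for curves, on which [Tr] and [CHLPT] also depend. Beyond it, we use only elementary facts about finite fields.

All limits and $o$-terms refer to $\ell\to\infty$ through odd prime numbers.

## 2. The set $\mathbb P_g$ in progressions

Let $K=\mathbb F_{q^\ell}$. For $B\in K[t]$, put
$$\rho(B)=\prod_{g(\beta)=0}B(\beta)\in K,$$
where the roots of $g$ are taken in an algebraic closure, with multiplicity. The map $\rho$ is multiplicative and sends $A$ to $\mathbb F_q$. The value $\rho(B)$ depends only on $B$ modulo the primes dividing $g$, and it is nonzero exactly when $(B,g)=1$.

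Call $a\in A$ **good** if $\rho(-a)$ generates $\mathbb F_q^\times$.

*Good elements exist.* If $g=\prod_jp_j^{\nu_j}$, then
$$\rho(a)=\prod_j\operatorname{Norm}_{(A/p_j)/\mathbb F_q}(a)^{\nu_j}.$$
Norms of finite fields are surjective, so by the Chinese remainder theorem these norms can be prescribed independently in $\mathbb F_q^\times$. The hypothesis on $g$ says that $\gcd(q-1,\nu_1,\nu_2,\dots)=1$. Hence $\rho$ takes every value in $\mathbb F_q^\times$.

**Proposition 2.** *There are numbers $c_\ell\to1$ with the following property. Let $M\in A$ be squarefree, divisible by every prime factor of $g$, and of degree less than $\ell$. Let $a$ be good and coprime to $M$. Then, uniformly in $M$ and $a$,*
$$\pi(M,a):=\#\{P\in\mathbb P_g:\deg P=\ell,\ P\equiv a\bmod M\}=\frac{c_\ell\,q^\ell}{\ell\,\Phi(M)}+O\big(q^{\ell/2+o(\ell)}\big).$$

*Proof.* Let $V$ be the set of prime numbers dividing $q^\ell-1$ but not $q-1$. If $v\in V$, then $q$ has order $\ell$ modulo $v$, so $v>\ell$. Thus $\ell^{\#V}\le q^\ell$, which gives $\#V=o(\ell)$. Put $c_\ell=\prod_{v\in V}(1-1/v)$. Then $1\ge c_\ell\ge1-\#V/\ell\to1$.

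*Passing to roots.* Let $N:K[t]\to A$ send a polynomial to the product of its $\ell$ conjugates under $\operatorname{Gal}(K/\mathbb F_q)$. Put $P_\alpha=N(t-\alpha)$ for $\alpha\in K$.

If $g(\alpha)$ generates $K^\times$, then $\mathbb F_q(\alpha)=K$. So $P_\alpha$ is the minimal polynomial of $\alpha$, and it lies in $\mathbb P_g$. Conversely, each $P\in\mathbb P_g$ of degree $\ell$ arises in this way from its $\ell$ roots. Therefore
$$\ell\,\pi(M,a)=\#\{\alpha\in K:\ P_\alpha\equiv a\bmod M,\ \ g(\alpha)\text{ generates }K^\times\}.$$

We have $\rho(\alpha-t)=g(\alpha)$ and, since $\ell$ is odd, $N(\alpha-t)=-P_\alpha$. Multiplying the first identity over the conjugates of $\alpha$ gives $N(g(\alpha))=\rho(-P_\alpha)$.

Suppose $P_\alpha\equiv a\bmod M$. Then $N(g(\alpha))$ generates $\mathbb F_q^\times$, so $g(\alpha)$ is nonzero and is not a $v$th power for any prime $v\mid q-1$. Hence $g(\alpha)$ generates $K^\times$ exactly when it is not a $v$th power for any $v\in V$.

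*Expanding in characters.* On $K^\times$, the last condition has indicator function
$$\prod_{v\in V}\Big(1-\frac1v\sum_{\psi^v=1}\psi\Big)=\sum_\psi\kappa_\psi\psi ,$$
where $\psi$ denotes a character of $K^\times$. Here $\kappa_1=c_\ell$ and $\sum|\kappa_\psi|\le2^{\#V}$. Every nontrivial $\psi$ that occurs has order greater than $\ell$. Detecting the congruence with the characters $\chi$ of $(A/M)^\times$, we obtain
$$\ell\,\pi(M,a)=\frac1{\Phi(M)}\sum_{\chi,\psi}\overline{\chi}(-a)\,\kappa_\psi\sum_{\alpha\in K}\eta_{\chi,\psi}(\alpha-t),\qquad \eta_{\chi,\psi}(B)=\chi(NB)\,\psi(\rho(B)).\tag{1}$$
Each $\eta_{\chi,\psi}$ is a character of $(K[t]/M)^\times$, extended by zero. For $\ell>(q-1)\deg g$ it is nontrivial unless $\chi$ and $\psi$ are both trivial:

- Suppose $\psi\ne1$. Take the constant $B=z^{q-1}$, where $z$ generates $K^\times$. Then $NB=1$, so $\eta_{\chi,\psi}(B)=\psi(z)^{(q-1)\deg g}\ne1$.
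- Suppose $\psi=1$ and $\chi\neq1$. Each $p\mid M$ has degree coprime to $\ell$, so it stays irreducible over $K$. Thus $N$ induces the field norm $K[t]/p\to A/p$, which is surjective. By the Chinese remainder theorem, $N$ maps $(K[t]/M)^\times$ onto $(A/M)^\times$. So $\chi\circ N\ne1$.

For the trivial pair, the inner sum in (1) is $q^\ell$ minus the number of roots of $M$ in $K$, so it is $q^\ell+O(\ell)$. Every other inner sum has absolute value at most $\ell q^{\ell/2}$, by Weil's bound. Dividing by $\ell$ gives the result with error $O(2^{\#V}q^{\ell/2})$. ∎

## 3. The sieve

Fix the tuple of Theorem 1, and fix $0<\varepsilon<\frac12$ and $0<\theta<\frac14$. Put
$$W=\prod_{\deg p\le w}p,\qquad \delta=\frac{\Phi(W)}{|W|}.$$
There are at most $q^n/n$ primes of degree $n$, so $\log(1/\delta)\le\sum_{n\le w}2/n\le2+2\log w$. We may therefore fix an integer $w\ge\max(\deg g,\deg h_1,\dots,\deg h_k)$, independent of $\ell$, such that
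$$3k^2\delta^{-2}q^{-w}\le\varepsilon.\tag{2}$$

Choose $a\in A$ congruent to a fixed good element modulo each $p\mid g$, and incongruent to all of $-h_1,\dots,-h_k$ modulo each other $p\mid W$. Admissibility makes this possible. Since $g\mid h_i$, every $a+h_i$ is good and coprime to $W$.

### Orthogonal functions

Let $p\nmid W$. The residues $-h_1,\dots,-h_k$ are distinct modulo $p$. Choose **pairwise disjoint** sets $C_{p,1},\dots,C_{p,k}\subset A/p$ with $-h_j\in C_{p,j}$, each of size
$$b_p=\lfloor|p|/k\rfloor\ge|p|/(2k).$$
Define functions on $A/p$ by
$$e_{p,j}=\frac1{b_p}\mathbf 1_{C_{p,j}}-\mathbf 1_{\{-h_j\}},$$
and put $\gamma_p=1-1/b_p$. Directly from the definition,
$$\sum_xe_{p,j}(x)=0,\qquad \sum_xe_{p,j}(x)^2=\sum_{x\ne-h_j}e_{p,j}(x)=\gamma_p.\tag{3}$$
For $i\ne j$, disjointness gives $e_{p,i}e_{p,j}=0$ and $e_{p,j}(-h_i)=0$.

From now on, $\mathbf r=(r_1,\dots,r_k)$ denotes a tuple of monic polynomials whose product $r$ is squarefree and coprime to $W$. The same convention applies to $\mathbf s$ and $s$. Put
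$$\deg\mathbf r=(\deg r_1,\dots,\deg r_k),\qquad e_{\mathbf r}=\prod_{j=1}^k\prod_{p\mid r_j}e_{p,j},\qquad\gamma(r)=\prod_{p\mid r}\gamma_p .$$
We regard $e_{\mathbf r}$ as a function on $A$. Since $\gamma_p\le1-1/|p|$,
$$\frac{\gamma(r)}{|r|}\le\frac{\gamma(r)}{\Phi(r)}\le\frac1{|r|}.\tag{4}$$

We use two averages on functions of finitely many residues $x\bmod p$ with $p\nmid W$. In both, the residues at different primes are independent. Under $\mathbb E$, each residue is uniform on $A/p$. Under $\mathbb E_i$, it is uniform on the classes other than $-h_i$.

**Lemma 3.**

(a) *$\mathbb E(e_{\mathbf r}e_{\mathbf s})$ equals $\gamma(r)/|r|$ if $\mathbf r=\mathbf s$, and $0$ otherwise.*

(b) *Suppose $s_i=1$. Then $\mathbb E_i(e_{\mathbf r}e_{\mathbf s})$ equals $\gamma(r)/\Phi(r)$ if $r_j=s_j$ for all $j\ne i$, and $0$ otherwise.*

*Proof.* Both averages factor over primes. If $r_j\ne s_j$, some $p$ divides exactly one of them. The factor of $e_{\mathbf r}e_{\mathbf s}$ at $p$ is then either $e_{p,j}$, or $e_{p,j}e_{p,j'}=0$ with $j'\neq j$. Its $\mathbb E$-mean is zero. If $j\ne i$, so is its $\mathbb E_i$-mean.

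In the remaining cases, the factor at each $p\mid r$ is a square $e_{p,j}^2$, except that in (b) it is $e_{p,i}$ when $p\mid r_i$. By (3), its mean is $\gamma_p/|p|$ in (a) and $\gamma_p/(|p|-1)$ in (b). ∎

The monic polynomials of degree $n\ge\deg W$ are exactly equidistributed modulo $W$. Hence
$$\sum_{\substack{d\text{ monic},\ \deg d=n\\ (d,W)=1}}\frac1{|d|}=\delta\qquad(n\ge\deg W).\tag{5}$$

**Lemma 4.** *If $\mathbf n=(n_1,\dots,n_k)$ has all $n_j\ge\deg W$, then*
$$\sum_{\deg\mathbf r=\mathbf n}\frac{\gamma(r)}{|r|}\ge(1-\varepsilon)\delta^k.$$

*Proof.* Choose $d_1,\dots,d_k$ independently, with $d_j$ uniform among the $\delta q^{n_j}$ monic polynomials of degree $n_j$ coprime to $W$. Let $d=d_1\cdots d_k$, and set $\gamma(d)=0$ if $d$ is not squarefree. The sum in the lemma is $\delta^k$ times the mean of $\gamma(d)$.

A given monic $y$ divides $d_j$ with probability at most $1/(\delta|y|)$. Therefore
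$$\Pr(p\mid d)\le\frac k{\delta|p|},\qquad \Pr(p^2\mid d)\le\frac k{\delta|p|^2}+\binom k2\frac1{\delta^2|p|^2}\le\frac{k^2}{\delta^2|p|^2}.$$
Also $1-\gamma(d)\le\sum_{p^2\mid d}1+\sum_{p\mid d}1/b_p$. So the mean of $1-\gamma(d)$ is at most
$$\frac{3k^2}{\delta^2}\sum_{\deg p>w}\frac1{|p|^2}\le\frac{3k^2}{\delta^2}\,q^{-w}\le\varepsilon,$$
by (2). ∎

### The sieve inequality

Let $m_\ell$ be the maximum of $\#\{i:f+h_i\in\mathbb P_g\}$ over monic $f$ of degree $\ell$.

Let $F:\mathbb Z^k\to[0,\infty)$ be nonzero and supported on the vectors $\mathbf n$ with all $n_j\ge\deg W$ and $\sum_jn_j\le\theta\ell$. Let $F_i=\sum_{n_i}F$, regarded as a function of $\mathbf n$ that does not depend on $n_i$. Put
$$I=\sum_{\mathbf n}F(\mathbf n)^2,\qquad J_i=\sum_{(n_j)_{j\ne i}}F_i(\mathbf n)^2=\sum_{\mathbf n}F(\mathbf n)F_i(\mathbf n).$$

**Proposition 5.** *Uniformly in $F$,*
$$m_\ell\ge(1-2\varepsilon)\,c_\ell\,\frac{J_1+\dots+J_k}{\ell\,I}-o(1).$$

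*Proof.* Scale $F$ so that $\max F=1$. Then $I\ge1$. Define
$$u=\sum_{\mathbf r}F(\deg\mathbf r)\,e_{\mathbf r},\qquad u_i=\sum_{\mathbf s:\ s_i=1}F_i(\deg\mathbf s)\,e_{\mathbf s}.$$

*Step 1: the averages of $u^2$.* Lemma 3, together with (4), (5) and Lemma 4, gives
$$\begin{aligned}
\mathbb E(u^2)&=\sum_{\mathbf r}F(\deg\mathbf r)^2\,\frac{\gamma(r)}{|r|}\le\delta^kI,\\
\mathbb E_i(u_i^2)&=\sum_{\mathbf s:\ s_i=1}F_i(\deg\mathbf s)^2\,\frac{\gamma(s)}{\Phi(s)}\le\delta^{k-1}J_i,\\
\mathbb E_i(uu_i)&=\sum_{\mathbf r}F(\deg\mathbf r)F_i(\deg\mathbf r)\,\frac{\gamma(r)}{\Phi(r)}\ge(1-\varepsilon)\delta^kJ_i.
\end{aligned}$$
Since $u^2\ge2\delta uu_i-\delta^2u_i^2$, it follows that
$$\mathbb E_i(u^2)\ge(1-2\varepsilon)\,\delta^{k+1}J_i.\tag{6}$$

*Step 2: from averages to polynomials.* Let $\Omega$ be the set of monic $f\equiv a\bmod W$ of degree $\ell$, and let $\Omega_i=\{f\in\Omega:f+h_i\in\mathbb P_g\}$.

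Each term $e_{\mathbf r}e_{\mathbf s}$ in the expansion of $u^2$ depends only on $f$ modulo $d=\operatorname{lcm}(r,s)$. The modulus $Wd$ is squarefree, and $\deg(Wd)\le\deg W+2\theta\ell<\ell$ for large $\ell$. So $\Omega$ is exactly equidistributed modulo $d$, and
$$\sum_{f\in\Omega}u(f)^2=\frac{q^\ell}{|W|}\,\mathbb E(u^2)\le\frac{q^\ell\delta^k}{|W|}\,I.\tag{7}$$

The set $\Omega_i$ meets only the $\Phi(d)$ classes $x\bmod d$ with $(x+h_i,d)=1$. These are the classes over which $\mathbb E_i$ averages. Applying Proposition 2 to each of them, with $M=Wd$, gives
$$\sum_{f\in\Omega_i}e_{\mathbf r}(f)e_{\mathbf s}(f)=\frac{c_\ell\,q^\ell}{\ell\,\Phi(W)}\,\mathbb E_i(e_{\mathbf r}e_{\mathbf s})+O\Big(q^{\ell/2+o(\ell)}\sum_{x\bmod d}|e_{\mathbf r}(x)e_{\mathbf s}(x)|\Big).$$

We have $|e_{p,j}|\le1$ and $\sum_x|e_{p,j}(x)|\le2$. So the last sum is at most $\tau(d)\le\tau(r)\tau(s)$, where $\tau$ counts monic divisors. The sum of $\tau(r)=\prod_j\tau(r_j)$ over all $\mathbf r$ with $\deg r\le\theta\ell$ is at most the number of $2k$-tuples of monic polynomials of total degree at most $\theta\ell$. This number is at most $(\ell+1)^{2k}q^{\theta\ell}$.

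Since $0\le F\le1$, the errors summed over $\mathbf r,\mathbf s$ total $O(q^{\ell/2+2\theta\ell+o(\ell)})=o(q^\ell)$. Using (6) and $\Phi(W)=\delta|W|$, we get
$$\sum_{f\in\Omega_i}u(f)^2\ge\frac{q^\ell\delta^k}{|W|}\cdot\frac{(1-2\varepsilon)\,c_\ell\,J_i}{\ell}-o(q^\ell).\tag{8}$$

*Step 3: comparison.* Each $f\in\Omega$ lies in at most $m_\ell$ of the sets $\Omega_i$. Hence
$$\sum_{i=1}^k\sum_{f\in\Omega_i}u(f)^2\le m_\ell\sum_{f\in\Omega}u(f)^2.$$
Insert (7) and (8), and divide by $q^\ell\delta^kI/|W|$. As $W$ is fixed and $I\ge1$, the error becomes $o(1)$. ∎

## 4. Proof of Theorem 1

Take $\theta=1/5$ and $L=\lfloor\ell/(20k\log k)\rfloor$. Define
$$F(\mathbf n)=\frac1{n_1\cdots n_k}\quad\text{if all }n_j\in(L,kL]\text{ and }\sum_jn_j\le\frac\ell5,$$
and $F(\mathbf n)=0$ otherwise. For large $\ell$, this function is allowed in Proposition 5. Put
$$H=\sum_{L<n\le kL}\frac1n\sim\log k,\qquad S=\sum_{L<n\le kL}\frac1{n^2}\sim\frac{k-1}{kL}.$$
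Then $I\le S^k$, and
$$(k-1)H/S\sim kL\log k\sim\ell/20.\tag{9}$$

Fix $i$. Choose the $n_j$ with $j\ne i$ independently from $(L,kL]$, giving the value $n$ probability $1/(Sn^2)$. Their sum has mean $(k-1)H/S$. By (9) and Markov's inequality, it is at most $3\ell/20$ with probability at least $2/3-o(1)$.

When this happens, every $n_i\in(L,kL]$ satisfies $\sum_jn_j\le\ell/5$, because $kL\le\ell/20$. Then $F_i(\mathbf n)=H\prod_{j\ne i}n_j^{-1}$. Consequently
$$J_i\ge\big(\tfrac23-o(1)\big)H^2S^{k-1}.$$
Using (9) again,
$$\frac{J_1+\dots+J_k}{\ell\,I}\ge\big(\tfrac23-o(1)\big)\,H\cdot\frac{kH}{\ell S}\ge\frac{\log k}{30}-o(1).$$

Proposition 5 now gives $\liminf m_\ell\ge(1-2\varepsilon)\frac1{30}\log k$. The numbers $m_\ell$ do not depend on $\varepsilon$, so $\liminf m_\ell\ge\frac1{30}\log k$. Since they are integers, $m_\ell\ge\frac1{30}\log k$ for all large primes $\ell$. ∎

## 5. Nothing quantitative is lost

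This section is not needed for Theorem 1. Maynard's constant is
$$M_k=\sup_G\frac{\sum_{i=1}^k\int\big(\int G\,dx_i\big)^2\prod_{j\ne i}dx_j}{\int G^2},$$
where $G$ ranges over nonzero square-integrable real functions supported on the simplex $x_j\ge0$, $\sum x_j\le1$. Troupe's argument produces at least $M_k/4$ elements of $\mathbb P_g$ in a translate of the tuple. Ours does too.

**Corollary 6.** *Theorem 1 holds with $M_k/4$ in place of $\frac1{30}\log k$.*

*Proof.* Replacing $G$ by $|G|$ does not decrease the quotient. Its numerator and denominator are continuous on $L^2$ of the simplex. We may therefore restrict the supremum to continuous $G\ge0$ with compact support in the open simplex.

For such $G$ and large $\ell$, the function $F(\mathbf n)=G(\mathbf n/(\theta\ell))$ is allowed in Proposition 5. By convergence of Riemann sums, $\sum_iJ_i/(\ell I)$ tends to $\theta$ times the quotient for $G$. Taking the supremum over $G$, and letting $\varepsilon\to0$ and $\theta\to1/4$, gives $\liminf m_\ell\ge M_k/4$. Integrality finishes the proof as before. ∎

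Maynard [Ma, Proposition 4.3] proved that $M_{105}>4$, and that $M_k>\log k-2\log\log k-2$ for large $k$. In particular, $k=105$ suffices for two elements of $\mathbb P_g$, as in [Tr, §5].

## References

[Bi] H. Bilharz, *Primdivisoren mit vorgegebener Primitivwurzel*, Math. Ann. 114 (1937), 476–492.

[CHLPT] A. Castillo, C. Hall, R. J. Lemke Oliver, P. Pollack and L. Thompson, *Bounded gaps between primes in number fields and function fields*, Proc. Amer. Math. Soc. 143 (2015), 2841–2856.

[Da] H. Davenport, *On primitive roots in finite fields*, Quart. J. Math. 8 (1937), 308–312.

[HW] L. Hochfilzer and E. Waxman, *On Artin's primitive root conjecture for function fields over $\mathbb F_q$*, arXiv:2306.04297.

[Ma] J. Maynard, *Small gaps between primes*, Ann. of Math. 181 (2015), 383–413.

[Pm] D. H. J. Polymath, *Variants of the Selberg sieve, and bounded intervals containing many primes*, Res. Math. Sci. 1 (2014); arXiv:1407.4897.

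[Po] P. Pollack, *Bounded gaps between primes with a given primitive root*, Algebra Number Theory 8 (2014), 1769–1786.

[PS] F. Pappalardi and I. Shparlinski, *On Artin's conjecture over function fields*, Finite Fields Appl. 1 (1995), 399–404.

[Ro] M. Rosen, *Number Theory in Function Fields*, Graduate Texts in Mathematics 210, Springer, 2002.

[RS] O. Ramaré and J.-C. Schlage-Puchta, *Improving on the Brun–Titchmarsh theorem*, arXiv:2607.04283.

[Tr] L. Troupe, *Bounded gaps between prime polynomials with a given primitive root*, arXiv:1503.06634.

[Va] A. Vatwani, *A higher rank Selberg sieve and applications*, Czechoslovak Math. J. 68 (2018), 169–193.

[Wa] D. Wan, *Generators and irreducible polynomials over finite fields*, Math. Comp. 66 (1997), 1195–1212.

[We] A. Weil, *On some exponential sums*, Proc. Nat. Acad. Sci. USA 34 (1948), 204–207.
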